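\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\TAlg}{\textnormal{T-Alg}}
\newcommand{\TAlgs}{\textnormal{T-Alg}_{\mathrm s}}

\title{On pie algebras and freeness at the level of objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourke and Garner proved that, under suitable hypotheses on a $2$-monad, an algebra is \emph{pie}, meaning that it carries a coalgebra structure for the pseudomorphism classifier, just when its algebra of objects is free. We give a short proof of this theorem in its full generality, obtaining both implications from a single diagram. The proof also describes the coalgebra structures, and the morphisms preserving them, in terms of free generators.
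\end{abstract}

\maketitle

\section{Introduction}

When a structure on categories is described by a $2$-monad $T$, there are two natural kinds of map between its algebras. The strict morphisms have the better formal properties, but most of the maps met in practice are pseudomorphisms, preserving the structure only up to coherent isomorphism. Blackwell, Kelly and Power~\cite{BKP} reduced the second kind to the first: for each algebra $A$ they constructed an algebra $QA$, the \emph{pseudomorphism classifier}, whose strict morphisms into any $B$ correspond to the pseudomorphisms from $A$ to $B$.

This $Q$ is a comonad, and in~\cite{BG} Bourke and Garner called an algebra \emph{pie} if it can be made into a strict $Q$-coalgebra. The name comes from the limits built out of products, inserters and equifiers. Power and Robinson~\cite{PR} had identified the weights for these limits as the ones whose presheaf of objects is a coproduct of representables, and Lack and Shulman~\cite[Theorem~6.12]{LS} had shown that the same weights are the ones admitting $Q$-coalgebra structure. The main theorem of Bourke and Garner~\cite[Theorem~3]{BG} extends this to a wide class of $2$-monads. The objects of a $T$-algebra $A$ form an algebra $jA$ for an ordinary monad $T_d$, and the theorem says that $A$ is pie exactly when $jA$ is free.

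Their proof, which is the only one of the general statement known to us, passes through a third condition: that $jA$ be a coalgebra for the free algebra comonad on $T_d$-algebras. To reach it, they construct a comonad morphism into $Q$ from the free algebra comonad on $T$-algebras, show that $j$ is fully faithful on certain slice categories, and make $j$ into a second comonad morphism, along which coalgebra structure is transported in both directions~\cite[Lemmas~4--6, Proposition~7]{BG}. A comonadicity argument then leads from the third condition to freeness. For the implication from free to pie there is a shorter route through~\cite[Propositions~23, 28 and~29]{BG}, which still relies on the first comonad morphism.

The purpose of this paper is to give a direct proof, with no intermediate condition, no comonad besides $Q$, and no slice lemma. It depends on keeping the pseudomorphisms in play. The functor $V$ sending an algebra to its objects is defined on all of them, and there is an isomorphism $VQ \cong T_dV$ which is natural in all of them. Now the comultiplication of $Q$ is the image under $Q$ of a pseudomorphism, the unit $q_A \colon A \rightsquigarrow QA$. So the compatibility with comultiplication that would otherwise have to be verified is an instance of naturality, and a coaction $a \colon A \to QA$ can be treated on the same footing as $q_A$. The free generators of $jA$ are the objects on which $a$ and $q_A$ agree; conversely, given free generators, $a$ is the unique strict section of the counit which agrees with $q_A$ on them.

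The individual techniques have earlier sources. Our one lemma is a variant of~\cite[Lemma~4]{BG} and has the same key step; the use of factorisations in this subject goes back to Power~\cite{Power} and Lack~\cite{Lack}. Our reformulation of freeness and our use of orthogonality follow~\cite[Propositions~29 and~28]{BG}, and objective quotients of free algebras already appear in~\cite[Chapter~9]{Bourke}. Comparing an equaliser with a split one is the device of Beck's theorem~\cite{Beck}, which underlies the last step of the proof in~\cite{BG}. Equalisers of a coaction and a unit are also used in~\cite{Jacobs} and~\cite[Section~6.1]{LS}, and the analogue of $Q$ for Gray-categories has recently been related to freeness in~\cite{BL}. Our contribution is to apply Beck's comparison directly to $Q$, which makes the rest of the apparatus unnecessary.

Section~\ref{sec:pie} recalls the definitions, states the theorem and proves it. The only facts about $2$-monads that it quotes are the existence of $Q$ and that its counit is a pointwise equivalence, both from~\cite{BKP}; no result of~\cite{BG} is used there. In Section~\ref{sec:bases} we read off from the proof a description of the coalgebra structures on a pie algebra, and illustrate it in two examples.

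\section{The characterisation of pie algebras}\label{sec:pie}

In this section we prove the theorem of Bourke and Garner. We first recall from~\cite{BG} the notions needed to state it.

A morphism $m$ of a $2$-category $\C$ is \emph{fully faithful} if every functor $\C(X,m)$ is so. A morphism $e$ is \emph{objective} if, for each fully faithful $m$, the square of hom-categories given by precomposition with $e$ and postcomposition with $m$ is a pullback. In particular $e$ is \emph{orthogonal} to $m$: whenever $m \circ h = k \circ e$, there is a unique $d$ with $d \circ e = h$ and $m \circ d = k$. Thus two parallel maps are equal if they agree both on precomposition with $e$ and on postcomposition with $m$. In $\Cat$, the objective morphisms are the functors bijective on objects.

An object $X$ is \emph{projectively discrete} if $\C(X,-)$ takes objective morphisms to functors bijective on objects, and $\C$ has \emph{enough discretes} if each object $Y$ receives an objective morphism $\lambda_Y$ from a projectively discrete one. The maps $\lambda_Y \colon DOY \to Y$ then form the counit of an adjunction $D \dashv O$, where $D \colon \C_d \to \C_0$ includes the projectively discrete objects as a full subcategory of the underlying category of $\C$. The functor $O$ inverts exactly the objective morphisms. Indeed, if $f \colon Y \to Z$ is objective, then each $\C_0(DX,f)$ is bijective, so that $Of$ is invertible. If $Of$ is invertible, then both $\lambda_Y$ and $f \circ \lambda_Y = \lambda_Z \circ DOf$ are objective, and hence so is $f$, by the pasting lemma for pullbacks.

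From now on, $\C$ is complete and cocomplete, and $(T,\eta,\mu)$ is a $2$-monad on it with rank (that is, preserving $\kappa$-filtered colimits for some regular cardinal $\kappa$). The strict $T$-algebras form a $2$-category $\TAlgs$ with the strict morphisms, and a larger one $\TAlg$ with the pseudomorphisms. We write $U$ for either forgetful $2$-functor, and $F$ for the left adjoint of $U \colon \TAlgs \to \C$. If $A$ and $B$ have actions $\alpha$ and $\beta$, a \emph{pseudomorphism} $A \rightsquigarrow B$ consists of a map $g \colon UA \to UB$ and an invertible $2$-cell $\gamma \colon \beta \circ Tg \Rightarrow g \circ \alpha$ such that
\begin{equation}\label{eq:pseudo}
\gamma \circ \eta_{UA} = 1 \qquad\text{and}\qquad
\gamma \circ \mu_{UA} = (\gamma \circ T\alpha)\cdot(\beta \circ T\gamma).
\end{equation}
It is \emph{strict} when $\gamma$ is an identity.

By~\cite[Theorem~3.13, Remark~3.14 and Theorem~4.2]{BKP}, the inclusion $\TAlgs \to \TAlg$ has a left $2$-adjoint $Q$, and each counit component $p_A \colon QA \to A$ is an equivalence in $\TAlg$. As the inclusion is locally fully faithful, $p_A$ is fully faithful in $\TAlgs$. Every pseudomorphism out of $A$ factors through the unit $q_A \colon A \rightsquigarrow QA$ by a unique strict morphism. The unit is natural in pseudomorphisms, the counit is natural in strict morphisms, and the triangle identities read $p_A \circ q_A = 1$ and $p_{QA} \circ Qq_A = 1$. The induced comonad on $\TAlgs$ has comultiplication $Qq_A$, and $A$ is \emph{pie} if it admits a coalgebra structure for it: a strict morphism $a \colon A \to QA$ with
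\begin{equation*}
p_A \circ a = 1 \qquad\text{and}\qquad Qa \circ a = Qq_A \circ a.
\end{equation*}

We say that $\C$ has \emph{(objective, fully faithful) factorisations} if each of its morphisms is an objective one followed by a fully faithful one. These factorisations \emph{lift} to $\TAlgs$ if the same holds there, and a strict morphism $f$ is objective, or fully faithful, exactly when $Uf$ is.

Finally, when $\C$ has enough discretes, put
\begin{equation*}
V = OU \colon \TAlg_0 \to \C_d \qquad\text{and}\qquad L = FD \colon \C_d \to (\TAlgs)_0.
\end{equation*}
Note that $V$ is defined on all pseudomorphisms. Its restriction to strict morphisms has $L$ as left adjoint, and we write $x^\sharp \colon LX \to A$ for the transpose of $x \colon X \to VA$. Thus $f \circ x^\sharp \circ Lk = (Vf \circ x \circ k)^\sharp$ for any strict $f$ and any $k$ in $\C_d$. This adjunction generates a monad $T_d = VL$ on $\C_d$, with a comparison functor $j$ from $(\TAlgs)_0$ to the category of $T_d$-algebras. We can now state~\cite[Theorem~3]{BG}.

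\begin{Theorem}[Bourke--Garner]\label{thm:main}
Suppose that $\C$ has enough discretes, and has (objective, fully faithful) factorisations which lift to $\TAlgs$. Suppose also that coreflexive equalisers exist in $\C_d$ and are preserved by $T_d$. Then the pie algebras are exactly those $A$ for which the $T_d$-algebra $jA$ is free.
\end{Theorem}

We assume these hypotheses for the rest of the paper. Call a map $x \colon X \to VA$ a \emph{basis} of $A$ if $Vx^\sharp \colon T_dX \to VA$ is invertible. Since $Vx^\sharp$ is the $T_d$-algebra morphism into $jA$ which extends $x$, the algebra $jA$ is free just when $A$ has a basis. Since $U$ preserves and reflects objective morphisms, and these are the maps inverted by $O$, a map $x$ is a basis just when $x^\sharp$ is objective.

\begin{Lemma}\label{lem:basis}
For every algebra $A$, the map $Vq_A$ is a basis of $QA$; that is, $V$ inverts $r_A = (Vq_A)^\sharp \colon LVA \to QA$.
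\end{Lemma}

\begin{proof}
Factorise $r_A$ in $\TAlgs$ as an objective $y^\sharp \colon LVA \to B$ followed by a fully faithful $m \colon B \to QA$, so that $Vm \circ y = Vq_A$. We lift $q_A$ through $m$. Transposing the last equation under $D \dashv O$ gives
\begin{equation*}
Um \circ (\lambda_{UB} \circ Dy) = Uq_A \circ \lambda_{UA}.
\end{equation*}
As $\lambda_{UA}$ is orthogonal to $Um$, there is a $g \colon UA \to UB$ with $Um \circ g = Uq_A$ and $Og = y$. As $m$ is strict and $Um$ is fully faithful, the structure $2$-cell of $q_A$ is $Um \circ \gamma$ for a unique invertible $\gamma \colon \beta \circ Tg \Rightarrow g \circ \alpha$, where $\alpha$ and $\beta$ are the actions of $A$ and $B$. The equations~\eqref{eq:pseudo} hold for $\gamma$, because on whiskering with $Um$ they become those for $q_A$.

The pseudomorphism $(g,\gamma)$ is $s \circ q_A$ for some strict $s \colon QA \to B$. From $m \circ s \circ q_A = q_A$ we get $m \circ s = 1$, and from $Vs \circ Vq_A = y$ we get $s \circ r_A = y^\sharp$. The first equation makes $Vs$ split monic. Since $Vy^\sharp$ is invertible, the second makes it split epic. So $Vs$ is invertible, and therefore so is $Vr_A$.
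\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For any pseudomorphism $f \colon A \rightsquigarrow B$, naturality of $q$ gives
\begin{equation*}
Qf \circ r_A = (VQf \circ Vq_A)^\sharp = (Vq_B \circ Vf)^\sharp = r_B \circ LVf.
\end{equation*}
Given a map $x \colon X \to VA$ and a strict morphism $a \colon A \to QA$, consider the following diagram in $\TAlgs$:
\begin{equation}\label{eq:main}
\vcenter{\hbox{\xymatrix@C+2em{
LX \ar[r]^-{Lx} \ar[d]_{x^\sharp} &
LVA \ar@<3pt>[r]^-{LVa} \ar@<-3pt>[r]_-{LVq_A} \ar[d]_{r_A} &
LVQA \ar[d]^{r_{QA}} \\
A \ar[r]_-{a} &
QA \ar@<3pt>[r]^-{Qa} \ar@<-3pt>[r]_-{Qq_A} &
QQA\rlap{ .}
}}}
\end{equation}
The two right-hand squares commute, by the cases $f = a$ and $f = q_A$ of the preceding equation. By transposition, the left-hand square commutes just when
\begin{equation}\label{eq:agree}
Va \circ x = Vq_A \circ x.
\end{equation}

Suppose first that $a$ is a coalgebra structure. The maps $Va$ and $Vq_A$ have the common retraction $Vp_A$; let $x$ be their equaliser, and apply $V$ to~\eqref{eq:main}. The top row becomes an equaliser, since $VL = T_d$ preserves coreflexive equalisers. So does the bottom row, which is an equaliser split by $p_A$ and $p_{QA}$:
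\begin{equation}\label{eq:split}
p_A \circ a = 1, \qquad p_{QA} \circ Qq_A = 1, \qquad p_{QA} \circ Qa = a \circ p_A.
\end{equation}
By Lemma~\ref{lem:basis}, $Vr_A$ and $Vr_{QA}$ are invertible. Hence so is the induced map $Vx^\sharp$ between the equalisers, and $x$ is a basis.

Suppose conversely that $x$ is a basis. Then $x^\sharp$ is orthogonal to $p_A$, and $p_A \circ r_A \circ Lx = (Vp_A \circ Vq_A \circ x)^\sharp = x^\sharp$. So there is a unique strict $a$ with $p_A \circ a = 1$ which makes the left-hand square of~\eqref{eq:main} commute. By~\eqref{eq:agree} the two composites along the top row are equal, whence $Qa \circ a$ and $Qq_A \circ a$ agree on precomposition with the objective $x^\sharp$. The equations~\eqref{eq:split} again hold, and show that both become $a$ on postcomposition with the fully faithful $p_{QA}$. They are therefore equal, and $a$ is a coalgebra structure.
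\end{proof}

The equaliser hypothesis was used only to pass from a coalgebra structure to a basis, and only for the pair $(Va, Vq_A)$. The existence of this equaliser is in fact automatic, since $\C_d$ is coreflective in the complete category $\C_0$. Its preservation is not: the proof of~\cite[Proposition~33]{BG} exhibits a pie algebra with no basis, for a $2$-monad satisfying the other hypotheses.

\section{Bases and coalgebra structures}\label{sec:bases}

We now extract a little more from the proof just given. It assigns to each $Q$-coalgebra $(A,a)$ a particular basis, the equaliser of $Va$ and $Vq_A$, which we call its \emph{canonical basis}. We regard bases of $A$ as objects of $\C_d/VA$.

\begin{Proposition}\label{prop:bases}
Let $(A,a)$ and $(B,b)$ be $Q$-coalgebras with canonical bases $x$ and $y$. A strict morphism $f \colon A \to B$ is a coalgebra morphism just when $Vf \circ x$ factors through $y$. If $T_d$ is conservative, then taking canonical bases gives a bijection between the coalgebra structures on an algebra and the isomorphism classes of its bases.
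\end{Proposition}

\begin{proof}
Both $b \circ f$ and $Qf \circ a$ become $f$ on postcomposition with $p_B$. By orthogonality, they are equal just when they agree on precomposition with $x^\sharp$; that is, when $Vb \circ Vf \circ x$ is equal to
\begin{equation*}
VQf \circ Va \circ x = VQf \circ Vq_A \circ x = Vq_B \circ Vf \circ x.
\end{equation*}
This says that $Vf \circ x$ factors through $y$, which proves the first claim. Its case $f = 1$ gives the injectivity in the second. For surjectivity, let $z$ be a basis of $A$. The proof of Theorem~\ref{thm:main} yields a coalgebra structure $a$ with $Va \circ z = Vq_A \circ z$, so that $z = x \circ k$ for some $k$, where $x$ is the canonical basis of $(A,a)$. Now $Vz^\sharp = Vx^\sharp \circ T_dk$, so $T_dk$ is invertible, and hence so is $k$.
\end{proof}

We close with two examples. In each, the hypotheses of Theorem~\ref{thm:main} are checked in~\cite[Section~3]{BG}, and $T_d$ is evidently conservative.

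\subsection{Strict monoidal categories}
Here $\C = \Cat$ and $T_d$ is the free monoid monad on $\Set$. Lemma~\ref{lem:basis} identifies the objects of $QA$ with words in the objects of $A$, and $q_A$ takes each object to the corresponding one-letter word. A coalgebra structure spells each object as a word having that object as its product, and the canonical basis consists of the objects which are spelt as themselves. A free monoid has only one set of free generators. So a pie strict monoidal category has only one coalgebra structure, and the coalgebra morphisms are the strict monoidal functors taking generators to generators.

\subsection{Weights}
For a small $2$-category $\J$, the weights $W \colon \J \to \Cat$ are the algebras for a $2$-monad on $[\operatorname{ob}\J, \Cat]$, and $jW$ is the presheaf $\operatorname{ob} \circ\, W_0 \colon \J_0 \to \Set$. A basis expresses this presheaf as a coproduct of representables. The coalgebra structures on $W$ therefore correspond to the choices of an initial object in each connected component of its category of elements; compare~\cite[Theorem~6.12]{LS}.

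\end{document}
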